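\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\snorm}[1]{\left\|#1\right\|_{\fB}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ress}{r_{\mathrm{ess}}}

\title[Discontinuities and essential spectrum]{A short proof that discontinuities cause essential spectrum}
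\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Butterley, Canestrari \& Jain proved a lower bound for the essential spectral radius of the transfer operator of a non-Markov piecewise monotone interval map, valid on Banach spaces whose norm dominates \(L^\infty\).
    We give a short proof which consists of applying the resolvent to one bump function and looking at the jumps.
    The argument also improves the bound from a lower limit to an upper limit, and so it matches the known upper estimate.
\end{abstract}

\maketitle
\thispagestyle{empty}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The resonances of a dynamical system appear as eigenvalues of a transfer operator outside of its essential spectrum, and so one looks for Banach spaces on which the essential spectral radius is small.
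For smooth expanding Markov maps, smoother observables make this radius arbitrarily small~\cite{CI91}.
For piecewise expanding maps studied on \(\BV\) it is a positive number determined by the expansion~\cite{Keller84}.
Butterley, Canestrari \& Jain~\cite{BCJ} discovered that a discontinuity with an infinite orbit is an obstruction on every space whose norm dominates \(L^\infty\).
Their lower bound is the lower exponential growth rate of the weight along that orbit.

Their proof starts from the fact that the transfer operator shifts the jumps of an observable along the orbit.
The jumps are summed to form a family of linear functionals indexed by a disc.
These become eigenvectors of the dual once the operator has been restricted to a closed subspace and corrected by an operator of rank one.
Comparison results for spectra then undo the correction and the restriction.
The shortest version of this argument that we know is due to Butterley, Canestrari \& Castorrini~\cite[Proposition~2.2 and \S4]{BCC}, who extend it to surfaces and follow the same steps.
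Butterley \& Smania~\cite{BS} obtain bounds for spaces containing unbounded observables, under different hypotheses, by constructing eigenfunctions.

\begin{question}
    Can the lower bound be read directly from the shift of the jumps?
\end{question}

The proof of Theorem~\ref{thm:lower} shows that it can.
Let \(\cL\) be the transfer operator, \(\varphi\) its weight, \(\{a_k\}\) the orbit and \(h\) a bump function at the discontinuity.
For large \(k\), the jump of \((z-\cL)^{-1}h\) at \(a_{k+1}\) is \(\pm\varphi(a_k)/z\) times its jump at \(a_k\).
The jumps are bounded, so \(\abs{z}\) is at least the growth rate of the weight.
No dual eigenvector, perturbation or comparison of spectra is needed.

The spaces constructed in~\cite[Theorem~3]{BCJ} have essential spectral radius at most slightly above the \emph{upper} growth rate of the weight, and this leaves a gap.

\begin{question}
    When the two growth rates differ, which is the true threshold?
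\end{question}

The same proof answers this: it is the upper one.
The lower rate arose because a series over the orbit had to converge, whereas we only use that its terms are bounded.

The shift of the jumps and the use of a bump function are ideas from~\cite[\S3]{BCJ}, and we reprove the parts we need.
Jumps along a postcritical orbit were used earlier to study susceptibility functions~\cite{Baladi07,BMS14}.
Estimating the coefficients of the resolvent is a classical way of finding the spectrum of a weighted shift (see~\cite{Shields74}).
Our contribution is to observe that this can be done directly on the given Banach space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of~\cite{BCJ}.
Let \(\Gamma\subset[0,1]\) be a finite set containing \(0\) and \(1\), and let \(\Omega\) be the set of components of \([0,1]\setminus\Gamma\).
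Let \(T:[0,1]\to[0,1]\) be strictly monotone on each \(\omega\in\Omega\), and let \(\varphi:[0,1]\to\bC\).
We suppose that the restrictions of \(T\) and \(\varphi\) to each \(\omega\) extend continuously to \(\overline\omega\).
The \emph{transfer operator} is
\begin{equation}
    \label{eq:L}
    \cL g=\sum_{\omega\in\Omega}(\varphi\cdot g)\circ (T|_\omega)^{-1}\cdot\one{T\omega}.
\end{equation}
Write \(\cI\) for the disjoint union of the intervals \(\overline\omega\) and \(\cC^\infty(\cI)\) for the functions which are smooth, up to the endpoints, on each of them.
Let
\[
    \fA=\operatorname{span}\bigcup_{n\ge0}\cL^n\big(\cC^\infty(\cI)\big).
\]
An endpoint \(a\in\cI\) is a \emph{non-trivial discontinuity} if its orbit \(a_k=T^ka\), \(k\ge0\), is infinite.\footnote{At an endpoint of \(\overline\omega\), \(T\) and \(\varphi\) are evaluated using their extensions from \(\omega\). If the orbit lands on \(\Gamma\), the side is chosen by following one-sided limits. Any fixed rule for choosing the side would do equally well.}
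The two growth rates are
\[
    \Lambda^{\inf}(a)=\liminf_{n\to\infty}\abs{\varphi(a_1)\cdots\varphi(a_n)}^{\frac1n},
    \quad
    \Lambda^{\sup}(a)=\limsup_{n\to\infty}\abs{\varphi(a_1)\cdots\varphi(a_n)}^{\frac1n}.
\]
The \emph{essential spectrum} of a bounded operator \(\cL\) is the set of \(z\in\bC\) for which \(z-\cL\) is not Fredholm, and \(\ress(\cL)\) denotes its radius.
The \emph{filled} essential spectrum is obtained by adding the bounded components of the complement.

\begin{theorem}
    \label{thm:lower}
    Let \(a\) be a non-trivial discontinuity with \(\varphi(a)\neq0\) and let \(\fB\) be a Banach space such that
    \begin{enumerate}
        \item\label{itm:smooth} \(\fB\) contains \(\cC^\infty(\cI)\);
        \item\label{itm:bounded} \(\cL\) extends to a bounded operator on \(\fB\);
        \item\label{itm:infty} \(\norm{g}_{L^\infty}\le\snorm{g}\) for every \(g\in\fA\).
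    \end{enumerate}
    Then \(\ress(\cL)\ge\Lambda^{\sup}(a)\).
    Moreover, if \(\Lambda^{\sup}(a)>0\), the filled essential spectrum contains the disc \(\{\abs{z}\le\Lambda^{\sup}(a)\}\).
\end{theorem}

\noindent
Section~\ref{sec:lower} contains the complete proof.

With \(\Lambda^{\inf}\) in place of \(\Lambda^{\sup}\), this is \cite[Theorem~1]{BCJ} together with the stronger statement about the disc which is proved there.
We have made explicit two hypotheses which are used in that proof but are not in the printed statement.
The first is \(\varphi(a)\ne0\), used in \cite[Lemma~3.5]{BCJ}.
The second is that~\eqref{itm:infty} holds on the span of the sets \(\cL^n(\cC^\infty(\cI))\) and not merely on their union, used in \cite[Lemma~3.6]{BCJ}.
Neither can be omitted, even for the bound by \(\Lambda^{\inf}\).

\begin{theorem}
    \label{thm:example}
    There is a piecewise affine map with a non-trivial discontinuity \(a\) for which each of the following occurs, for some weight with \(\Lambda^{\inf}(a)=\frac12\) and some Banach space on which \(\ress(\cL)\le\frac14\).
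    \begin{enumerate}
        \item[(a)] Assumptions \eqref{itm:smooth}--\eqref{itm:infty} hold, but \(\varphi(a)=0\).
        \item[(b)] \(\varphi(a)\neq0\), assumptions \eqref{itm:smooth} and \eqref{itm:bounded} hold, and the inequality in~\eqref{itm:infty} holds on each of the sets \(\cL^n(\cC^\infty(\cI))\), \(n\ge0\).
    \end{enumerate}
\end{theorem}

\noindent
The examples are given in Section~\ref{sec:example}.
They play no part in the proof of Theorem~\ref{thm:lower}.

\begin{remark}[Optimality]
    Suppose that \(T\) and \(\varphi\) are smooth on \(\cI\), that \(T\) is uniformly expanding and that \(\varphi\) is bounded away from zero.
    Let \(\Lambda^{\sup}\) be the maximum of \(\Lambda^{\sup}(a)\) over the non-trivial discontinuities.
    For every \(\epsilon>0\), \cite[Theorem~3 and Lemma~6.6]{BCJ} provide a space which satisfies \eqref{itm:smooth}--\eqref{itm:infty}, after rescaling the norm, and on which \(\ress(\cL)\le\Lambda^{\sup}+\epsilon\).
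    By Theorem~\ref{thm:lower}, the infimum of \(\ress(\cL)\) over all spaces satisfying \eqref{itm:smooth}--\eqref{itm:infty} is therefore exactly \(\Lambda^{\sup}\).
    In~\cite{BCJ} this is obtained only when the two growth rates agree, and Section~\ref{sec:example} shows that they can differ.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}
\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:lower}.
We may suppose that \(\Lambda=\Lambda^{\sup}(a)\) is positive.
Then \(\varphi(a_k)\neq0\) for all \(k\ge0\), and so deleting finitely many factors from the product does not change \(\Lambda\).
An infinite orbit cannot visit the same endpoint in \(\cI\) twice, so we may replace \(a\) by the last endpoint in its orbit.
The points \(a_1,a_2,\ldots\) are then distinct and lie outside of \(\Gamma\).

By~\eqref{eq:L}, every \(g\in\fA\) has one-sided limits everywhere.
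For \(x\in(0,1)\) let \(J(g,x)=g(x^+)-g(x^-)\).
For \(x\notin\Gamma\) let \(w(x)=\varphi(x)\) if \(T\) is increasing near \(x\), and \(w(x)=-\varphi(x)\) otherwise.

\begin{lemma}
    \label{lem:shift}
    There exists \(m\ge1\) such that, for all \(g\in\fA\) and \(k\ge m\),
    \[
        J(\cL g,a_{k+1})=w(a_k)\,J(g,a_k).
    \]
\end{lemma}

\begin{proof}
    Let \(E\) be the finite set consisting of \(\Gamma\) and the endpoints of the intervals \(T\omega\), and let \(\Delta=\bigcup_{n\ge0}T^nE\).
    If \(y\notin E\), each indicator function in~\eqref{eq:L} is constant near \(y\), and so
    \begin{equation}
        \label{eq:jump}
        J(\cL g,y)=\sum_{x\notin\Gamma,\;Tx=y}w(x)\,J(g,x).
    \end{equation}
    Since \(E\cup T\Delta\subseteq\Delta\), it follows by induction that every \(\cL^nh\) with \(h\in\cC^\infty(\cI)\), and hence every \(g\in\fA\), has jumps only in \(\Delta\).

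    The set \(O=\{a_1,a_2,\ldots\}\) is forward invariant, so each of the finitely many orbits which make up \(\Delta\) enters it at most once.
    Thus only finitely many points of \(O\) have a preimage in \(\Delta\setminus O\).
    For large \(k\), therefore, \(a_{k+1}\notin E\) and its only preimage in \(\Delta\) is \(a_k\).
    Now apply~\eqref{eq:jump} with \(y=a_{k+1}\).
\end{proof}

\begin{lemma}
    \label{lem:bump}
    There exists \(h\in\cC^\infty(\cI)\) such that \(J(\cL^mh,a_m)\neq0\).
\end{lemma}

\begin{proof}
    Let \(\omega\in\Omega\) be the interval with \(a\in\overline\omega\subseteq\cI\).
    Since \(a_k\notin\Gamma\) for \(k\ge1\), there is an open interval \(V\subset\omega\) with endpoint \(a\) such that each of \(V,TV,\ldots,T^{m-1}V\) lies in one element of \(\Omega\).
    Take \(h\) vanishing outside of \(V\), with limit \(1\) at \(a\).
    Then \(\cL^mh\) vanishes outside of the interval \(T^mV\), and
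    \[
        \cL^mh(T^mx)=\varphi(x)\varphi(Tx)\cdots\varphi(T^{m-1}x)\,h(x)
        \quad\text{for } x\in V.
    \]
    Its jump at the endpoint \(a_m\) of \(T^mV\) is \(\pm\varphi(a_0)\cdots\varphi(a_{m-1})\neq0\).
\end{proof}

Let \(W\) be the unbounded component of the complement of the essential spectrum of \(\cL:\fB\to\fB\).
We use one standard fact, which holds for every bounded operator~\cite[Theorem~4.3.18]{Davies07}: \emph{each point of \(\Spec(\cL)\cap W\) is isolated in \(\Spec(\cL)\).}
Hence the open set \(U=W\setminus\Spec(\cL)\) is connected and is dense in \(W\).

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
    By~\eqref{itm:infty}, \(\abs{J(g,a_k)}\le2\snorm{g}\) for \(g\in\fA\).
    Use Hahn--Banach to extend \(J(\cdot,a_k)\) to a functional \(\ell_k\) on \(\fB\) of norm at most \(2\).
    With \(h\) as in Lemma~\ref{lem:bump}, consider the holomorphic functions
    \[
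        f_k(z)=\ell_k\big((z-\cL)^{-1}h\big),\qquad z\in U,\quad k\ge m.
    \]
    For \(\abs{z}>\norm{\cL}\), the Neumann series gives
    \[
        f_k(z)=\sum_{n\ge0}z^{-n-1}J(\cL^nh,a_k).
    \]
    Lemma~\ref{lem:bump} therefore shows that \(f_m\not\equiv0\).
    Since \(h\) has no jump at \(a_{k+1}\notin\Gamma\), Lemma~\ref{lem:shift} shows that
    \[
        z\,f_{k+1}(z)=w(a_k)\,f_k(z).
    \]
    This identity holds for large \(\abs{z}\) and so, by connectedness, on all of \(U\).
    Iterating it, for every \(z\in U\) and \(n\ge1\),
    \[
        \abs{\varphi(a_m)\cdots\varphi(a_{m+n-1})}\,\abs{f_m(z)}
        =\abs{z}^n\abs{f_{m+n}(z)}
        \le2\abs{z}^n\snorm{(z-\cL)^{-1}h}.
    \]
    Taking \(n\)th roots, \(\Lambda\le\abs{z}\) whenever \(f_m(z)\neq0\).
    The zeros of \(f_m\) are isolated, so such \(z\) are dense in \(W\).
    The open set \(W\) is thus disjoint from \(\{\abs{z}\le\Lambda\}\), which means that this disc lies in the filled essential spectrum.
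    Since \(W\) contains \(\{\abs{z}>\ress(\cL)\}\), we also have \(\ress(\cL)\ge\Lambda\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Theorem~\ref{thm:example}.
To simplify the formulae we rescale the interval to \([0,2]\), and we identify functions which differ on a finite set.
Fix an irrational \(b\in(0,1)\), let \(\Gamma=\{0,\frac12,1,2\}\) and let
\[
    Tx=
    \begin{cases}
        2x \bmod 1 & \text{if } x\in[0,1), \\
        b(x-1)     & \text{if } x\in[1,2].
    \end{cases}
\]
The endpoint \(a=2\) has the infinite orbit \(a_k=2^{k-1}b\bmod1\), \(k\ge1\), which avoids \(\Gamma\).
Let \(\varphi=\frac12\) on \((0,1)\) and \(\varphi=c\) on \((1,2)\), where \(c\in\{0,1\}\).
Then \(\Lambda^{\inf}(a)=\frac12\).

Let \(X\) be the Banach space of functions which, on each \(\omega\in\Omega\), are Lipschitz with derivative of bounded variation, with norm
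\[
    \norm{g}_X=\norm{g}_{L^\infty}+\sum_{\omega\in\Omega}\Var_\omega g'.
\]
Writing \(u=\one{(0,b)}\) and \(g(2)\) for the limit at \(2\), define \(\cM\) on \(X\) by
\[
    \cL g=\cM g+c\,g(2)\,u.
\]

\begin{lemma}
    \label{lem:M}
    The operator \(\cM\) is bounded on \(X\) and \(\ress(\cM)\le\frac14\).
\end{lemma}

\begin{proof}
    The function \(\cM g\) vanishes on \((1,2)\) and, for \(y\in(0,1)\),
    \[
        \cM g(y)=\tfrac12g\big(\tfrac y2\big)+\tfrac12g\big(\tfrac{y+1}2\big)
        +c\,\big[g\big(1+\tfrac yb\big)-g(2)\big]\one{(0,b)}(y).
    \]
    The last term is continuous at \(b\).
    So \(\cM\) is bounded on \(X\), the function \(\cM g\) is Lipschitz on all of \((0,1)\), and \(\Var_{(0,1)}(\cM g)'\le C\norm{g}_X\).
    In later iterates the last term is absent, and each application of \(\cM\) multiplies this variation by at most \(\frac14\).
    Let \(\cK_ng\) be zero on \((1,2)\) and affine on \((0,1)\), with the same limits as \(\cM^ng\) at \(0^+\) and \(1^-\).
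    Then
    \[
        \norm{\cM^ng-\cK_ng}_X\le2\Var_{(0,1)}(\cM^ng)'\le8C\,4^{-n}\norm{g}_X.
    \]
    Since \(\cK_n\) has finite rank, \(\ress(\cM)^n\le8C\,4^{-n}\) for all \(n\ge1\).
\end{proof}

For case (a), take \(c=0\) and \(\fB=X\).
Then \(\cL=\cM\) and Lemma~\ref{lem:M} gives the claim.

For case (b), take \(c=1\).
The function \(\cL^ku\) has exactly one jump in \((0,1)\), located at \(a_{k+1}\).
So a function \(g+\sum_{k\ge0}q_k\cL^ku\), with \(g\in X\) and finitely many non-zero \(q_k\), has only one such representation.
These functions form an \(\cL\)-invariant space containing \(\cC^\infty(\cI)\).
We embed it in \(\fB=X\oplus\bC\oplus\ell^1\), equipped with the sum of the three norms, by
\[
    g+\sum_kq_k\cL^ku\;\longmapsto\;\Big(g,\ \sum_kq_k,\ {(4^{-k}q_k)}_{k\ge0}\Big).
\]
Then \(\cL\) extends to the bounded operator
\[
    \big(g,\,s,\,(t_0,t_1,\ldots)\big)\longmapsto
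    \big(\cM g,\ s+g(2),\ (g(2),\tfrac14t_0,\tfrac14t_1,\ldots)\big).
\]
Up to an operator of finite rank, this is the direct sum of \(\cM\) and an operator of norm \(\frac14\), so \(\ress(\cL)\le\frac14\).
Finally let \(h\in\cC^\infty(\cI)\).
Clearly \(\norm{h}_{L^\infty}\le\snorm{h}\).
For \(n\ge1\) we have \(\cL^nh=\cM^nh+h(2)\cL^{n-1}u\) and \(\norm{\cL^{n-1}u}_{L^\infty}\le1\), and so
\[
    \norm{\cL^nh}_{L^\infty}\le\norm{\cM^nh}_X+\abs{h(2)}\le\snorm{\cL^nh}.
\]
This completes the proof of Theorem~\ref{thm:example}.

\begin{remark}[Different growth rates]
    For the same map, let \(\varphi=\frac12\) on \((\frac12,1)\) and \(\varphi=1\) elsewhere.
    Choose \(b\) so that the digit \(1\) has lower frequency \(0\) and upper frequency \(1\) in its binary expansion.
    Then \(\Lambda^{\inf}(a)=\frac12\) and \(\Lambda^{\sup}(a)=1\), so the bound of Theorem~\ref{thm:lower} is strictly better than that of~\cite{BCJ}.
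\end{remark}

\end{document}
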